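\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\hdet}{hdet}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\p}{{\sf p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Cyclic Isolated Singularities of Skew Polynomial Rings}
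\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite cyclic group of graded automorphisms of an
arbitrary skew polynomial ring has maximal pertinency. For trivial
homological determinant, this classifies the cyclic quotients that are
graded isolated singularities. The answer is a freeness criterion
involving PI degrees. Its obstructions form four families, one of which
is indexed by the Fermat numbers. We prove the same criterion for every
finite group of graded automorphisms of the $(-1)$-skew polynomial ring.
Both results extend a theorem of Chan--Young--Zhang and Zhu. An action of
$C_3\times C_3$ shows that the criterion cannot hold for all groups and
all parameters at once.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic zero.
A theorem of Auslander \cite{Au} identifies $R\# G$ with $\End_{R^G}(R)$
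when $R$ is a polynomial ring and $G$ is a finite linear group without
reflections. To extend it to Artin--Schelter regular algebras $R$,
Bao, He and Zhang \cite{BHZ} introduced the {\it pertinency}
$$\p(R,G):=\GKdim R-\GKdim (R\# G)/(e_G),\qquad
e_G:=\frac{1}{|G|}\sum_{g\in G}g.$$
If $R$ is noetherian and Cohen--Macaulay of dimension at least two, then
the natural map $R\# G\to\End_{R^G}(R)$ is bijective exactly when
$\p(R,G)\geq 2$ \cite[Theorem 0.3]{BHZ}. Li and Zhu \cite{LZ} recently
proved that the pertinency is at least the reflection number.

This paper concerns the largest possible value of the pertinency.
Following Ueyama \cite{Ue}, $R^G$ is a {\it graded isolated singularity}
if $\operatorname{tails}R^G$ has finite global dimension. Mori and Ueyama
proved that this holds whenever $\p(R,G)=\GKdim R$
\cite[Lemma 2.12 and Theorem 2.13]{MU}. They also proved the converse
when $G$ has trivial homological determinant and the Auslander map is
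bijective \cite[Theorem 3.10]{MU}. For a commutative polynomial ring, the
pertinency is maximal if and only if $G$ acts freely on
$R_1\setminus\{0\}$. This test is not valid in the noncommutative case,
and Chan, Young and Zhang asked for a replacement
\cite[Question 11.1]{CYZ}. Their main example is the $(-1)$-skew
polynomial ring $\Bbbk_{-1}[\mathbf x]$, with the cyclic group $C_n$
permuting its $n$ variables cyclically.

\begin{theorem}[\cite{CYZ,Zhu}]
\label{thm0.1}
$\p(\Bbbk_{-1}[\mathbf x],C_n)=n$ if and only if neither $3$ nor $5$
divides $n$.
\end{theorem}

The necessity, and the sufficiency for $n=2^ap^b$ with $p\geq 7$ prime,
are \cite[Theorems 0.4 and 0.2]{CYZ}. The remaining cases were
conjectured there and proved by Zhu \cite{Zhu}. Diagonal actions on skew
polynomial rings are treated in \cite[Lemma 10.2]{CYZ}, and further
examples appear in \cite{GKMW} and \cite[Section 10]{CYZ}. We will let
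both the algebra and the group vary.

Let $n\geq 2$, and let $A$ be the skew polynomial ring generated by
$x_0,\ldots,x_{n-1}$ with relations
$$x_ix_j=q_{ij}x_jx_i,\qquad q_{ii}=q_{ij}q_{ji}=1.$$
The scalars $q_{ij}$ need not be roots of unity. For a set $S$ of
indices, let $A_S$ be the subalgebra generated by the $x_i$ with
$i\in S$, and let $x_S$ be their product in some order. We put
$\PIdeg A_S=\infty$ if $A_S$ is not PI.

An automorphism $g$ of $A$ is {\it monomial} if it permutes the lines
$\Bbbk x_i$. Its {\it cycles} are the orbits of $\langle g\rangle$ on the
indices, including those of length one. We call a cycle $O$
{\it balanced} if $g(x_O)=x_O$. Our freeness condition on a group $G$ of
monomial automorphisms is
\begin{equation}
\label{F}\tag{F}
\PIdeg A_O>|O|\quad\text{for every balanced cycle $O$ of every
$1\neq g\in G$.}
\end{equation}

\begin{definition}
\label{def0.2}
Let $O$ be a cycle of $g$ of length $m$. Choose a variable $y_0$ indexed
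by $O$, put $y_j=g^j(y_0)$, and define scalars $\lambda$ and $q_j$ by
$$y_m=\lambda y_0,\qquad y_0y_j=q_jy_jy_0.$$
We call $O$ {\it exceptional} if it has one of the following types.
\begin{enumerate}
\item[(I)] $m=1$ and $\lambda=1$.
\item[(II)] $m=2$ and $\lambda=q_1=\pm1$.
\item[(III)] $m$ is an odd prime, $\lambda=1$, and $q_j=\zeta^j$ for some
$\zeta$ with $\zeta^m=1$.
\item[(IV)] $m=2^a+1$ with $a\in\{1,2,4,8,\ldots\}$, $\lambda=1$, and
$q_j=(-1)^{\Tr(c\theta^j)}$. Here $\theta\in\FF_{4^a}^\times$ has order
$m$, $c\in\FF_{2^a}^\times$, and $\Tr$ is the trace from $\FF_{4^a}$ to
$\FF_2$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm0.3}
Let $G\neq 1$ be a finite group of monomial automorphisms of $A$.
Consider the following conditions.
\begin{enumerate}
\item[(1)] $\p(A,G)=n$.
\item[(2)] $G$ satisfies \eqref{F}.
\item[(3)] No element $1\neq g\in G$ has an exceptional cycle.
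\end{enumerate}
Then $(1)\Rightarrow(2)\Leftrightarrow(3)$. All three are equivalent in
each of these cases:
\begin{enumerate}
\item[(a)] $G$ is cyclic or, more generally, the elements of odd order in
$G$ lie in one cyclic subgroup;
\item[(b)] $A=\Bbbk_{-1}[\mathbf x]$;
\item[(c)] no $q_{ij}\neq1$ is a root of unity of order less than
$|G|^{3/2}$.
\end{enumerate}
In these cases the conditions imply that $A^G$ is a graded isolated
singularity, and the converse holds if $G$ has trivial homological
determinant.
\end{theorem}

\begin{remark}
\label{rem0.4}
\begin{enumerate}
\item[(1)] By Lemma \ref{lem1.1}, case (a) covers {\it every} finite
cyclic group of graded automorphisms of {\it every} skew polynomial ring,
and case (b) covers {\it every} finite group of graded automorphisms of
$\Bbbk_{-1}[\mathbf x]$.
\item[(2)] If $A$ is commutative, then \eqref{F} says that no $g\neq1$
has eigenvalue $1$ on $A_1$. Thus Theorem \ref{thm0.3} answers
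\cite[Question 11.1]{CYZ} for the actions in (a)--(c).
\item[(3)] For $\Bbbk_{-1}[\mathbf x]$ we have
$\PIdeg A_O=2^{\lfloor |O|/2\rfloor}$, which is at most $|O|$ exactly
when $|O|\leq5$. The primes $3$ and $5$ of Theorem \ref{thm0.1} occur as
the first two Fermat numbers in type (IV).
\item[(4)] Type (IV) is an instance of the exceptional case in the
theorems of Hall--Higman and Shult \cite{HH,Sh}; see also
\cite[Satz V.17.13]{Hu}. We must also treat non-coprime actions on
Heisenberg groups of arbitrary exponent, so we prove what we need
directly.
\end{enumerate}
\end{remark}

Each of the next two corollaries contains Theorem \ref{thm0.1}.

\begin{corollary}
\label{cor0.5}
Suppose that $q_{ij}$ depends only on $j-i\in\ZZ_n$, and let $C_n$ act by
$x_i\mapsto x_{i+1}$. Then $\p(A,C_n)=n$ if and only if both of the
following hold.
\begin{enumerate}
\item[(1)] If $n$ is even, then $x_0x_{n/2}=-x_{n/2}x_0$.
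\item[(2)] For each odd divisor $d>1$ of $n$, the subalgebra generated by
the $d$ variables $x_0,x_{n/d},x_{2n/d},\ldots$ has PI degree greater
than $d$.
\end{enumerate}
\end{corollary}

\begin{corollary}
\label{cor0.6}
Let $G\neq1$ be a finite group of graded automorphisms of
$A=\Bbbk_{-1}[\mathbf x]$, and let $G_i$ be the stabilizer of the line
$\Bbbk x_i$. Then $\p(A,G)=n$ if and only if, for every $i$,
\begin{enumerate}
\item[(1)] $G_i$ acts faithfully on $\Bbbk x_i$,
\item[(2)] $G_i$ contains all elements of $G$ of order $3$ or $5$, and
\item[(3)] $G_i$ contains every $g\in G$ of order $4$ with $g^2\in G_i$.
\end{enumerate}
An abstract finite group $G\neq 1$ has such an action for some $n$ if and
only if it has at most one subgroup of order $3$ and at most one of order
$5$.
\end{corollary}

It is natural to expect that \eqref{F} is sufficient without any of the
hypotheses (a)--(c). This is false. Every group of order less than nine
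satisfies (a), so the following group is as small as possible.

\begin{theorem}
\label{thm0.7}
There is a skew polynomial ring $A$ in nine variables, permuted regularly
by $G=C_3\times C_3$ with trivial homological determinant, such that
\eqref{F} holds but $\p(A,G)=8$. The ring $A^H$ is a graded isolated
singularity for every proper subgroup $H$ of $G$, while $A^G$ is not.
\end{theorem}

Section \ref{sec1} collects background on quantum tori. In Section
\ref{sec2} we prove a formula for the pertinency of any monomial action,
which reduces the problem to matrix algebras. Section \ref{sec3} shows
that \eqref{F} is necessary. Section \ref{sec4} treats cases (b) and (c)
by a trace estimate, and Section \ref{sec5} treats cyclic groups. Theorem
\ref{thm0.3} and its corollaries are proved in Section \ref{sec6}, and
Theorem \ref{thm0.7} in Section \ref{sec7}. We end with some questions.

\section{Preliminaries}
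\label{sec1}

We refer to \cite{KL} for Gelfand--Kirillov dimension, and write $\mu_d$
for the group of $d$th roots of unity. The block decomposition used in
the first lemma comes from \cite{KKZ}.

\begin{lemma}
\label{lem1.1}
Every graded automorphism of $\Bbbk_{-1}[\mathbf x]$ is monomial. Every
graded automorphism $g$ of $A$ of finite order is monomial after a linear
change of variables preserving the relations.
\end{lemma}

\begin{proof}
Put $i$ and $j$ in the same block if $q_{ki}=q_{kj}$ for all $k$, and let
$V_B$ be the span of the variables in a block $B$. Elements of $V_B$ are
normal. Conversely, let $0\neq v\in A_1$ be normal and write $x_kv=vw$.
Newton polytopes add under multiplication in the $\ZZ^n$-graded domain
$A$, so $w\in\Bbbk x_k$. Hence $q_{ki}$ is constant for $i$ in the
support of $v$, and $v$ lies in some $V_B$. Therefore graded
automorphisms permute the spaces $V_B$.

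For $\Bbbk_{-1}[\mathbf x]$ the blocks are singletons. In general, for
each $g$-orbit of blocks, of length $m$ say, choose an eigenbasis for
$g^m$ in one $V_B$ and transport it by $g,\ldots,g^{m-1}$.
\end{proof}

Let $T_S$ be the quantum torus obtained from $A_S$ by inverting the
variables; in particular $T_\emptyset=\Bbbk$. Let $\epsilon_i$ denote the
standard basis vectors of $\ZZ^S$. The Laurent monomials satisfy
$x^vx^w=\omega(v,w)x^wx^v$ for an alternating bicharacter $\omega$ on
$\ZZ^S$. Let $L_S$ be its radical and put $K_S=\ZZ^S/L_S$. The center
$Z_S$ of $T_S$ is spanned by the $x^v$ with $v\in L_S$. The spaces
$Z_Sx^v$, for $v\in K_S$, are the distinct eigenspaces for conjugation by
the variables. It follows that every ideal of $T_S$ is generated by its
intersection with $Z_S$; see also \cite{GL}.

Given a homomorphism from $Z_S$ to a field $F\supseteq\Bbbk$, we call
$$D=T_S\otimes_{Z_S}F=\bigoplus_{v\in K_S}Fx^v$$
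a {\it fiber} of $T_S$. The same eigenspace argument shows that $D$ is
simple with center $F$. If $K_S$ is finite and $F$ is algebraically
closed, then $D\cong M_N(F)$ with $N^2=|K_S|$. In all cases
$$\PIdeg A_S=|K_S|^{1/2};$$
see \cite{DP}. If $S'\subseteq S$, then $K_{S'}$ is a quotient of the
image of $\ZZ^{S'}$ in $K_S$. In particular, $\PIdeg A_S$ is at least the
order of $q_{ij}$ for all $i,j\in S$.

\begin{definition}
Let a finite group $H$ act on an algebra $R$, not necessarily faithfully.
We say that $H$ is {\it ramified} on $R$ if $(e_H)\neq R\# H$.
Equivalently, some nonzero $R\# H$-module has no nonzero $H$-invariant.
\end{definition}

Since $(e_H)=Re_HR$, an element $r\in R$ lies in $(e_H)$ if and only if
there are $a_i,b_i\in R$ with
\begin{equation}
\label{E1.2.1}\tag{E1.2.1}
\sum_i a_i\,h(b_i)=\delta_{h,1}\,r\qquad\text{for all }h\in H.
\end{equation}
Taking $r=1$, we see that for an equivariant algebra map $R\to R'$,
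\begin{equation}
\label{E1.2.2}\tag{E1.2.2}
\text{if $H$ is ramified on $R'$, then $H$ is ramified on $R$.}
\end{equation}
The next lemma is a form of the usual reduction to inner automorphisms in
noncommutative Galois theory; compare \cite{Mo}.

\begin{lemma}
\label{lem1.3}
Let $H$ act on a simple algebra $D$ with center $F$. Let $I$ be the
subgroup acting by inner automorphisms, and let $h\in I$ act as
conjugation by $u_h$. Then $H$ is ramified on $D$ if and only if the
family $(u_h)_{h\in I}$ is linearly dependent over $F$.
\end{lemma}

\begin{proof}
The $D$-bimodule $D\# H$ is the direct sum of the simple bimodules $Dh$.
So $De_HD$ is proper if and only if some nonzero bimodule map
$\phi:D\# H\to Dh_0$ kills $e_H$. Replacing $\phi$ by
$y\mapsto\phi(yh_0)h_0^{-1}$, we may assume $h_0=1$. A bimodule map to
$D$ is given by elements $c_h=\phi(h)$ with $h(d)c_h=c_hd$ for all $d$.
A nonzero such $c_h$ is normal, hence a unit. Thus the conditions are
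$c_h\in Fu_h$ for $h\in I$ and $c_h=0$ otherwise. Finally,
$\phi(e_H)=0$ means $\sum_h c_h=0$.
\end{proof}

\section{A formula for $\GKdim E$}
\label{sec2}

In this section $G\neq1$ is a finite group acting on $A$ by monomial
automorphisms. We allow $n=1$, and the action need not be faithful. Put
$E=(A\# G)/(e_G)$.

A {\it ramified pair} $(H,S)$ consists of a subgroup $H\leq G$ and an
$H$-stable set $S$ of indices such that $H$ is ramified on $T_S$. A
{\it singular fiber} of the pair is a fiber $D$ of $T_S$ over an
algebraically closed field $F$, such that $H$ acts on $D$ by conjugation
with $F$-linearly dependent units $(u_h)_{h\in H}$, compatibly with its
action on $T_S$.

Let $u_h$ be a unit inducing $h$ on a fiber. The equation
$u_hx^v=h(x^v)u_h$ shows that the finite support of $u_h$ in $K_S$ is
stable under translation by $hv-v$. Hence
\begin{equation}
\label{E2.0.1}\tag{E2.0.1}
(h-1)K_S\text{ is finite if $h$ is inner on a fiber of $T_S$.}
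\end{equation}

\begin{theorem}
\label{thm2.1}
We have
$$\GKdim E=\max\{\,|S/H| : (H,S)\text{ is a ramified pair}\,\},$$
where $S/H$ is the set of orbits. The maximum is attained by a pair that
has a singular fiber.
\end{theorem}

\begin{proof}
Let $(H,S)$ be ramified. The nonzero algebra $(T_S\# H)/(e_H)$ is
$\ZZ^{S/H}$-graded. Choose one variable from each orbit. The ordered
monomials in these variables are units of distinct degrees, so they are
linearly independent in this algebra. The map $A\to T_S$ killing the
variables outside $S$ is $H$-equivariant, and
$A\cap(e_G)\subseteq A\cap(e_H)$ by \eqref{E1.2.1}, as observed in
\cite{GKMW}. Hence these monomials are independent in $E$, and
$\GKdim E\geq|S/H|$.

For the other inequality, note that $E$ is noetherian and graded. So
there is a prime $\widetilde P$ of $A\# G$ containing $e_G$ with
$\GKdim (A\# G)/\widetilde P=\GKdim E$. The ideal $\widetilde P\cap A$ is
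$G$-prime, so it equals $\bigcap_{g}g(P)$ for a prime $P$ of $A$
\cite[Section 14]{Pa}. Since $A\# G$ is a finite $A$-module,
$\GKdim E=\GKdim A/P$.

Let $S=\{i: x_i\notin P\}$ and let $G'$ be the stabilizer of $P$. The
$x_i$ with $i\in S$ are regular normal elements of $A/P$. Inverting them
gives $T_S/\mathfrak pT_S$ for a prime $\mathfrak p$ of $Z_S$. Thus $A/P$
embeds $G'$-equivariantly in the fiber $D$ over the fraction field $F$ of
$Z_S/\mathfrak p$.

\medskip
\noindent{\bf Claim:} $G'$ is ramified on $D$.

\noindent{\bf Proof of Claim:} Otherwise there are $a_i,b_i\in D$ with
$\sum_ia_ig(b_i)=\delta_{g,1}$ for $g\in G'$. There is a $G'$-invariant
unit $c$ of $D$ with $ca_i,b_ic\in A/P$: take the norm of a common
denominator in $Z_S/\mathfrak p$ and multiply it by a high power of
$x_S^{|G|}$. Lift $ca_i$ and $b_ic$ to $a_i',b_i'\in A$.

The ideal $\mathfrak a=\bigcap_{g\notin G'}g(P)$ is not contained in $P$.
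As $P$ is prime, there are $a,b\in\mathfrak a$ with $ac^2b\neq0$ in
$A/P$. Now $\widetilde P$ contains
$$|G|\sum_i aa_i'\,e_G\,b_i'b=\sum_{g\in G}r_g\,g,\qquad
r_g=a\Big(\sum_ia_i'g(b_i')\Big)g(b).$$
For $1\neq g\in G'$ the middle factor of $r_g$ lies in $P$, and for
$g\notin G'$ the last factor does. Hence
$r_g\in\mathfrak a\cap P\subseteq\widetilde P$ for all $g\neq1$. It
follows that $r_1\in\widetilde P\cap A\subseteq P$, contrary to the
choice of $a$ and $b$. This proves the claim.

\medskip
Let $H\leq G'$ be the subgroup that is inner on $D$. By Lemma
\ref{lem1.3} and \eqref{E1.2.2}, the pair $(H,S)$ is ramified and
$D\otimes_F\overline F$ is a singular fiber. It remains to show that
$\GKdim A/P\leq|S/H|$.

Let $i,j$ lie in one $H$-orbit in $S$. By \eqref{E2.0.1},
$w=(x_jx_i^{-1})^k$ lies in $Z_S$ for some $k\geq1$. Since $H$ fixes $F$,
we have $w^{|H|}=\prod_{h\in H}h(w)$ in $D$. The right side is a Laurent
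monomial with exponent zero, so it is a nonzero scalar. Thus
$x_j^{k|H|}\in\Bbbk x_i^{k|H|}$ in $A/P$. Consequently $A/P$ is a finite
module over the subalgebra generated by one variable from each orbit,
which gives the bound.
\end{proof}

Call a ramified pair $(H,S)$ {\it critical} if $S\neq\emptyset$ and there
is no other ramified pair $(H',S')$ with $H'\leq H$ and
$\emptyset\neq S'\subseteq S$.

\begin{corollary}
\label{cor2.2}
We have $\p(A,G)=n$ if and only if there is no critical pair. If $(H,S)$
is critical, then $H\neq1$, $H$ is transitive on $S$, the group $K_S$ is
finite, and the pair has a singular fiber $D\cong M_N(F)$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm2.1}. Let $(H,S)$ be
critical. The trivial group is never ramified, and transitivity follows
by applying \eqref{E1.2.2} to $T_O\subseteq T_S$ for an orbit $O$.
Theorem \ref{thm2.1}, applied to $H$ acting on $A_S$, gives a ramified
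pair $(H',S')$ with $S'\neq\emptyset$ that has a singular fiber. By
minimality it is $(H,S)$. Each $q_{ij}$ with $i,j\in S$ has the form
$\omega(\epsilon_i,(h-1)\epsilon_i)$, so it is a root of unity by
\eqref{E2.0.1}. Hence $K_S$ is finite.
\end{proof}

\section{Preparation, part one}
\label{sec3}

From now on $G$ is as in Theorem \ref{thm0.3}. For a cycle $O$ we use the
notation $m,y_j,\lambda,q_j$ of Definition \ref{def0.2}, and let
$\epsilon_j\in\ZZ^O$ correspond to $y_j$. Then $y_iy_j=q_{j-i}y_jy_i$ and
$q_{j+m}=q_j=q_{-j}^{-1}$.

\begin{lemma}
\label{lem3.1}
Let $O$ be a cycle of $g$.
\begin{enumerate}
\item[(1)] If $m$ is odd, then $O$ is balanced if and only if
$\lambda=1$.
\item[(2)] If $m$ is even, then $O$ is balanced if and only if
$\lambda=q_{m/2}$. In that case $g^{m/2}$ has a cycle of type {\rm(II)}.
\item[(3)] If $O$ is exceptional, then it is balanced and
$\PIdeg A_O\leq m$.
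\end{enumerate}
\end{lemma}

\begin{proof}
We have $g(x_O)=\lambda(q_1\cdots q_{m-1})^{-1}x_O$, which gives (1) and
(2). Part (3) is clear for types (I) and (II). In type (III), $\omega$
factors through the map $v\mapsto(\sum v_j,\sum jv_j)\in\FF_m^2$. In type
(IV), $\omega$ is the pullback of
$(v,w)\mapsto(-1)^{\Tr(cv^{2^a}w)}$ under
$\epsilon_j\mapsto\theta^j\in\FF_{4^a}$. In both cases $|K_O|\leq m^2$.
\end{proof}

\begin{proposition}
\label{pro3.2}
If $\p(A,G)=n$, then $G$ satisfies \eqref{F}.
\end{proposition}

\begin{proof}
Let $O$ be a balanced cycle of $g\neq1$ with $N=\PIdeg A_O\leq m$. By
Lemma \ref{lem3.1}(2), we may assume that $m=2$ or $m$ is odd. By Theorem
\ref{thm2.1} and \eqref{E1.2.2}, it suffices to find a fiber of $T_O$ on
which $\langle g\rangle$ is ramified.

If $m\leq2$ and $\lambda=1$, then $T_O$ is commutative, and we use the
fiber $\Bbbk$ given by $y_j\mapsto1$. If $m=2$ and $\lambda=q_1=-1$, we
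use the fiber $M_2(\Bbbk)$ given by $y_0^2=y_1^2=1$. There $g$ is
conjugation by a matrix $u$, and $1,u,u^2$ are dependent. Since $g$ has
order at least four, Lemma \ref{lem1.3} applies.

Let $m>1$ be odd, so that $g$ has order $m$ on $T_O$. Choose square roots
$p_j$ of $q_j$, for $j\in\ZZ_m$, with $p_0=1$ and $p_{-j}=p_j^{-1}$. They
define a $g$-invariant bicharacter $\beta$ with
$\beta(\epsilon_i,\epsilon_j)=p_{j-i}$ and $\beta^2=\omega$. Then $T_O$
has a basis $b_v$ with
$$b_{\epsilon_j}=y_j,\qquad b_vb_w=\beta(v,w)b_{v+w},\qquad
g(b_v)=b_{gv}.$$
On $L_O$ the values of $\beta$ are $\pm1$. So the homomorphisms
$Z_O\to\Bbbk$ sending every $b_v$, $v\in L_O$, to $\pm1$ form a nonempty
affine space over $\FF_2$. As $g$ acts on it affinely with odd order,
there is a fixed point. Let $D\cong M_N(\Bbbk)$ be the corresponding
fiber.

The image of $b_v$ in $D$ depends, up to sign, only on the class of $v$
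in $K_O$. If $g$ fixes this class, then it fixes that image, because $m$
is odd. Hence the trace of $g$ on $D$ is positive. If $g$ is conjugation
by $u$ with $u^m=1$, this trace is $\tr(u)\tr(u^{-1})$, so
$\tr(u)\neq0$. Since $N\leq m$, some element of $\mu_m$ is not an
eigenvalue of $u$. Thus $1,u,\ldots,u^{m-1}$ are dependent, and Lemma
\ref{lem1.3} applies again.
\end{proof}

Write $g(x_O)=\kappa_Ox_O$ for each cycle $O$ of $g$. The monomials that
span $g$-stable lines are the products of powers of the $x_O$. So the
trace series of $g$ on $A$ is $\prod_O(1-\kappa_Ot^{|O|})^{-1}$. Its
leading term at infinity is $(-1)^n(\hdet g)^{-1}t^{-n}$
\cite[Lemma 2.6]{JZ}, whence
\begin{equation}
\label{E3.2.1}\tag{E3.2.1}
\hdet g=\prod_O(-1)^{|O|-1}\kappa_O.
\end{equation}

\begin{lemma}
\label{lem3.3}
If $G$ has trivial homological determinant, then $A^G$ is a graded
isolated singularity if and only if $\p(A,G)=n$.
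\end{lemma}

\begin{proof}
By the results of \cite{BHZ,MU} stated in the introduction, it is enough
to prove $\p(A,G)\geq2$. This is a case of \cite[Theorem 1.2]{LZ}, and it
also follows from Theorem \ref{thm2.1}. Indeed, suppose that $(H,S)$ has
a singular fiber and $|S/H|\geq n-1$. Multiplying a dependence relation
by some $u_h^{-1}$ expresses $1$ as a combination of the $u_h$ with
$h\neq1$. So for some $h\neq1$ the coefficient of $x^0$ in $u_h$ is
nonzero. For each cycle $O\subseteq S$ of $h$ we have
$x_O^{-1}u_hx_O=\kappa_Ou_h$, which forces $\kappa_O=1$. Thus $h$ has at
least $n-1$ balanced cycles, and \eqref{E3.2.1} gives $\hdet h\neq1$.
\end{proof}

\section{Preparation, part two}
\label{sec4}

The next proof uses the familiar formula for the absolute value of a Weil
character; compare \cite{Ho}.

\begin{lemma}
\label{lem4.1}
Let $(H,S)$ be critical. Let $B$ be the set of $1\neq h\in H$ all of
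whose cycles in $S$ are balanced.
\begin{enumerate}
\item[(1)] $B$ generates $H$.
\item[(2)] $\sum_{h\in B}|(h-1)K_S|^{-1/2}\geq1$.
\item[(3)] If no nonidentity element of $H$ has an exceptional cycle,
then each $h\in B$ has odd order $d$, and all its cycles in $S$ have
length $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a singular fiber $D\cong M_N(F)$ and normalize $\det u_h=1$. The
$u_h$ then generate a finite group, and we may regard their traces as
complex numbers. Suppose $h\neq1$ and $\tr u_h\neq0$. If $w$ is a unit
with $h(w)=\zeta w$, then $w^{-1}u_hw=\zeta u_h$, so $\zeta=1$. Applied
to $w=x_O$, this gives $h\in B$. Applied to the $x^v$ with $hv=v$, it
gives
$$|\tr u_h|^2=\tr(h|_D)=|\{v\in K_S:hv=v\}|=N^2/|(h-1)K_S|.$$

For $H'\leq H$, the $u_h$ with $h\in H'$ span a semisimple algebra, on
which the trace form is nondegenerate. So they are dependent if and only
if the matrix
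$$\Gamma_{H'}=\big(N^{-1}\tr(u_g^{-1}u_h)\big)_{g,h\in H'}$$
is singular. Here $u_g^{-1}u_h$ is a root of unity times $u_{g^{-1}h}$.
The singular matrix $\Gamma_H$ has diagonal entries $1$ and cannot be
strictly diagonally dominant. This proves (2).

For $H'=\langle B\rangle$, the matrix $\Gamma_H$ is block diagonal along
the cosets of $H'$, and each block is similar to $\Gamma_{H'}$. Hence
$(H',S)$ is ramified, and (1) follows by minimality.

In (3), a cycle of $h$ in $S$ has odd length $d$ and $\lambda=1$, by
Lemma \ref{lem3.1}. Then $h^d$ fixes a variable, so $h^d=1$.
\end{proof}

\begin{proposition}
\label{pro4.2}
If \eqref{F} holds, then there is no critical pair in cases {\rm(b)} and
{\rm(c)} of Theorem {\rm\ref{thm0.3}}.
\end{proposition}

\begin{proof}
Suppose that $(H,S)$ is critical, and let $h\in B$ have order $d$. By
Lemma \ref{lem3.1}(3), Lemma \ref{lem4.1}(3) applies. We contradict Lemma
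\ref{lem4.1}(2).

(b) Put $s=|S|$. No power of $h$ has a balanced cycle of length $3$ or
$5$, so $d$ is prime to $30$. Since $d$ divides $s$, either $s=7$ or
$s\geq11$. The group $K_S$ is $\FF_2^S$ for even $s$, and
$\FF_2^S/\langle(1,\ldots,1)\rangle$ for odd $s$. In both cases the
vectors of even weight inject into $K_S$. Therefore
$$|(h-1)K_S|=2^{s-s/d}\geq2^{6s/7}.$$
For $i\in S$, the element $x_i^2$ is a nonzero scalar in a singular
fiber. So the stabilizer of $i$ in $H$ acts on $x_i$ by signs, and it
acts faithfully by \eqref{F}. Hence $|H|$ is $s$ or $2s$. If $s=7$, then
$|B|\leq6$ and the sum in Lemma \ref{lem4.1}(2) is at most $6/8$. If
$s\geq11$, it is at most $(2s-1)2^{-3s/7}\leq21\cdot2^{-33/7}<1$.

(c) Let $O\subseteq S$ be a cycle of $h$. By \eqref{F}, some $q_{ij}$
with $i,j\in O$ differs from $1$, so $|K_O|\geq|G|^3$. As $d$ is odd,
$x_O$ is central in $T_O$. Hence the cyclic group $K_O/(h-1)K_O$ is
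killed by $d$, and
$$|(h-1)K_S|\geq|(h-1)K_O|\geq|G|^3/d\geq|G|^2.$$
The sum is therefore at most $(|G|-1)/|G|$.
\end{proof}

\section{Preparation, part three}
\label{sec5}

This section proves the following result.

\begin{proposition}
\label{pro5.1}
If $(H,O)$ is a critical pair and $H$ is cyclic, then some nonidentity
element of $H$ has an exceptional cycle.
\end{proposition}

Throughout the section, suppose that $(H,O)$ is a counterexample, with
$H=\langle g\rangle$. By Corollary \ref{cor2.2}, $O$ is a cycle of $g$
and there is a singular fiber $D\cong M_N(F)$. Let $g$ act on it as
conjugation by $u$, and let $\Sigma$ be the set of eigenvalues of $u$.
This set lies in a coset of $\mu_{|H|}$, and singularity means
$|\Sigma|<|H|$. Call a subset of $F^\times$ {\it periodic} if it is
stable under multiplication by some $\zeta\neq1$.

\begin{lemma}
\label{lem5.2}
The set $\Sigma$ is not periodic, and $g$ fixes every unit of $D$ that is
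an eigenvector of $g$. Moreover $m=|O|$ is odd, $\lambda=1$ and $|H|=m$.
\end{lemma}

\begin{proof}
Suppose $\zeta\Sigma=\Sigma$ with $\zeta$ of order $d>1$. Then $d$
divides $|H|$, and $u^d$ has $|\Sigma|/d<|H|/d$ eigenvalues. So
$(\langle g^d\rangle,O)$ is ramified, contrary to minimality. If
$g(w)=\zeta w$ for a unit $w$, then $u$ is conjugate to $\zeta u$, and so
$\zeta=1$. In particular $O$ is balanced. Now apply Lemmas
\ref{lem4.1}(3) and \ref{lem3.1}(1).
\end{proof}

Identify $\ZZ^O$ with $\ZZ[t]/(t^m-1)$ by $\epsilon_j\mapsto t^j$. Let
$a\mapsto\bar a$ be the involution with $\bar t=t^{-1}$. Then
$$\omega(av,w)=\omega(v,\bar aw),\qquad
\omega(\bar v,\bar w)=\omega(w,v).$$
So $L_O$ is an ideal stable under the involution, and $K=K_O$ is a finite
commutative ring with involution. For every prime $p$ dividing $m$,
\begin{equation}
\label{E5.2.1}\tag{E5.2.1}
(t^{m/p}-1)^2\neq0\quad\text{in }K.
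\end{equation}
Otherwise $z=t^{m/p}$ satisfies $z^j=1+j(z-1)$, so
$\omega(1,z^j)=\omega(1,z)^j$, and $g^{m/p}$ has a cycle of type (III).

Write $K$ as a product of indecomposable rings with involution, which we
call its {\it factors}. A factor $R$ is either local or a product of two
local rings exchanged by the involution. In both cases $|R|$ is a prime
power. Distinct factors are orthogonal, so $\omega$ is nondegenerate on
each. Let $m_R$ be the order of $t$ in $R$. Then $m_R>1$, because a
nonzero cyclic group has no nondegenerate alternating form.

For an ideal $J$ of $K$, put $D_J=\bigoplus_{v\in J}Fx^v$. Then
$D=\bigotimes_RD_R$, and each $D_R$ is a $g$-stable matrix algebra
$\End(W_R)$.

\begin{lemma}
\label{lem5.3}
Let $R$ be a factor.
\begin{enumerate}
\item[(1)] If $|R|$ is odd, let $\beta$ be the square root of $\omega$ on
$R$ whose values have odd order. Then $D_R$ has a basis $b_v\in Fx^v$
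with $b_vb_w=\beta(v,w)b_{v+w}$ and $g(b_v)=b_{tv}$.
\item[(2)] The element $g^{m_R}$ acts trivially on $D_R$. For each
isotropic ideal $J\subseteq R$, the commutative algebra $D_J$ has a
$g$-invariant character.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A twisted group algebra of a finite abelian group over $F$ is
determined by its commutator form. So a basis with the stated products
exists. Then $g(b_v)=\gamma(v)b_{tv}$ for an additive character $\gamma$.
By Lemma \ref{lem5.2}, $\gamma$ is trivial on the kernel of $t-1$. Hence
$\gamma(v)=\delta(tv-v)$ for an additive character $\delta$ of $R$.
Replace $b_v$ by $\delta(v)b_v$.

(2) For odd $|R|$ this follows from (1). Let $|R|$ be a power of $2$.
Then $g^{m_R}$ multiplies $x^v$ by an additive character of $R$ of odd
order, which must be trivial. The characters of $D_J$ form a torsor under
the $2$-group $\Hom(J,F^\times)$. Since $|H|$ is odd, the first
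cohomology of $H$ with these coefficients vanishes, so $H$ has a fixed
point.
\end{proof}

Let $u_R$ induce $g$ on $D_R$, normalized by $u_R^{m_R}=1$. This makes
$W_R$ a module over $U_R=\langle t\rangle\subseteq R^\times$. Let
$\Sigma_R\subseteq\mu_{m_R}$ be the set of eigenvalues of $u_R$. We may
take $u=\bigotimes_R u_R$, so that $\Sigma$ is the product of the sets
$\Sigma_R$. By Lemma \ref{lem5.2},
\begin{equation}
\label{E5.3.1}\tag{E5.3.1}
\Sigma_R\neq\mu_{m_R},\qquad\text{and}\qquad
\Sigma_R\Sigma_{R'}\neq\mu_{m_R}\mu_{m_{R'}}\ \text{ for }R\neq R'.
\end{equation}

For an isotropic ideal $J\subseteq R$, let $W_0\subseteq W_R$ be the
eigenspace of a $g$-invariant character of $D_J$. It is nonzero because
the semisimple algebra $D_J$ acts faithfully. The eigenspace
decomposition for $D_J$ is
\begin{equation}
\label{E5.3.2}\tag{E5.3.2}
W_R=\bigoplus_{a\in R/J^\perp}W_a,\qquad W_a=x^aW_0,\qquad
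u_RW_a=W_{ta}.
\end{equation}
Such decompositions are standard for Weil representations over finite
rings; see for instance \cite{CMS}.

\begin{lemma}
\label{lem5.4}
Every factor $R$ is local. Let $\fn$ be its maximal ideal, $\ell$ its
residue characteristic, and $r$ the order of $t$ in $R/\fn$.
\begin{enumerate}
\item[(1)] If $R$ is a field, then $R=\FF_{4^a}$ and $m_R=2^a+1$ for some
$a\geq1$, and $\Sigma_R$ omits exactly one element of $\mu_{m_R}$.
\item[(2)] If $R$ is not a field, then $m_R=r\ell^b$ with $b\geq1$, and
$r$ divides $\ell+1$. Moreover $(t^{m/\ell}-1)^2=0$ in $R$, and each
coset of $\mu_{\ell^b}$ in $\mu_{m_R}$ contains at least two elements of
$\Sigma_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R=J\times\bar J$, then $J=J^\perp$ and $t$ has order $m_R$ in $R/J$.
By \eqref{E5.3.2}, $W_R$ then contains the regular representation of
$U_R$, contrary to \eqref{E5.3.1}. So $R$ is local.

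If $r>1$, then $t\neq t^{-1}$ in $R/\fn$, as $r$ is odd. The involution
is then nontrivial on $R/\fn$. Hence
\begin{equation}
\label{E5.4.1}\tag{E5.4.1}
\text{if $r>1$, then $|R/\fn|=Q^2$ for an integer $Q$, and }r\mid Q+1.
\end{equation}

(1) Here $r=m_R>1$ and $\dim W_R=Q$. The group $U_R$ acts freely on
$R\setminus\{0\}$, so the centralizer of $u_R$ in $D_R$ has dimension
$1+(Q^2-1)/r$. This dimension is also the sum of the squares of the
multiplicities of the eigenvalues. By Cauchy--Schwarz and
\eqref{E5.3.1},
$$1+\frac{Q^2-1}{r}\geq\frac{Q^2}{|\Sigma_R|}\geq\frac{Q^2}{r-1}.$$
The outer inequality is equivalent to $r-1\geq Q$. By \eqref{E5.4.1} we
get $r=Q+1$, and equality holds throughout. Since $r$ is odd, $Q$ is a
power of $2$.

(2) Let $J=\fn^\perp$. This is the annihilator of $\fn$, and
$|J|=|R/\fn|$. So $J$ is the unique minimal ideal of $R$. In particular
$J\subseteq\fn=J^\perp$, and \eqref{E5.3.2} applies. Put
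$$P=U_R\cap(1+\fn),\qquad Y=U_R\cap(1+J).$$
The group $P$ is the Sylow $\ell$-subgroup of $U_R$, of order $\ell^b$
say, and it is the stabilizer of every nonzero $a\in R/\fn$. Thus $W_R$
contains $\Ind_P^{U_R}W_a$ for $a\neq0$. By \eqref{E5.3.1} we have
$b\geq1$, so $\ell$ is odd. We use the basis of Lemma \ref{lem5.3}(1) and
the character $b_j\mapsto1$ of $D_J$. Then $b_j$ acts on $W_a$ as the
scalar $\omega(j,a)$.

\medskip
\noindent{\bf Claim:} If $h\in P\setminus Y$ and $a\neq0$, then $h$ has
trace zero on $W_a$. If $h\in Y$, then $h$ acts on every $W_a$ as a
scalar $\psi_a(h)$, and
$$\psi_a(h)=\psi_0(h)\,\beta((h-1)a,a).$$

\noindent{\bf Proof of Claim:} In the first case $(h-1)\fn$ is a nonzero
ideal, so it contains $J$. Choose $j\in J$ with $\omega(j,a)\neq1$, and
$v\in\fn$ with $(h-1)v=j$. The operator $b_v$ preserves $W_a$, and on
this space $hb_vh^{-1}=b_jb_v=\omega(j,a)b_v$. So $h|_{W_a}$ is conjugate
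to $\omega(j,a)h|_{W_a}$, and its trace vanishes.

In the second case $h$ commutes with $D_\fn$. This algebra acts
irreducibly on $W_0$, since $D_R$ acts irreducibly on $W_R$. So $h$ is a
scalar $\psi_0(h)$ on $W_0$. For $w\in W_0$, $a\in R$ and $j=(h-1)a$, we
have
$$hb_aw=\psi_0(h)b_{a+j}w=\psi_0(h)\beta(j,a)b_aw.$$
This proves the claim.

\medskip
By the claim, for $a\neq0$ the character of $P$ on $W_a$ is a positive
multiple of $\Ind_Y^P\psi_a$. Hence $W_R$ contains every character of
$U_R$ that extends some $\psi_a$ with $a\neq0$. By \eqref{E5.3.1},
$Y\neq1$. The group $1+J$ has exponent $\ell$, so $Y=\langle z\rangle$ is
the subgroup of order $\ell$ in $U_R$. It contains $t^{m/\ell}$, and
$J^2=0$ gives $(t^{m/\ell}-1)^2=0$.

The element $z-1$ generates $J$, and $\overline{z-1}=-(z-1)$. Therefore
$\beta((z-1)a,a')$ is a nondegenerate symmetric form on $R/\fn$ with
values in $\mu_\ell\cong\FF_\ell$. Thus
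$a\mapsto\psi_a(z)/\psi_0(z)$ is a nondegenerate quadratic form over
$\FF_\ell$ in $f=[R/\fn:\FF_\ell]$ variables. If $f\geq3$, it takes every
value on nonzero vectors, so $\Sigma_R=\mu_{m_R}$. Hence $f\leq2$, and
\eqref{E5.4.1} gives $r\mid\ell+1$.

If $f=2$, the form takes all $\ell-1\geq2$ nonzero values, which proves
the assertion about cosets. If $f=1$, then $r=1$ and there is only one
coset. In that case $|\Sigma_R|\geq2$ because $\psi_0\neq\psi_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro5.1}]
We first note a consequence of \eqref{E5.3.1}. There are no distinct
factors $R,R'$ and common divisor $d$ of $m_R$ and $m_{R'}$ such that
\begin{equation}
\label{E5.4.2}\tag{E5.4.2}
\text{$R'$ is a field, and }|\Sigma_R\cap\xi\mu_d|\geq2
\text{ for all }\xi\in\mu_{m_R}.
\end{equation}
Indeed, let $\xi\in\mu_{m_R}$ and $\xi'\in\mu_{m_{R'}}$. There would be
two elements $\eta\in\mu_d$ with $\xi\eta\in\Sigma_R$. By Lemma
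\ref{lem5.4}(1), one of them satisfies $\xi'\eta^{-1}\in\Sigma_{R'}$.
Thus $\xi\xi'\in\Sigma_R\Sigma_{R'}$, contrary to \eqref{E5.3.1}.

\medskip
\noindent{\bf Step 1:} All factors are fields. If not, choose a factor
$R$ that is not a field, with residue characteristic $\ell$ as large as
possible. Then $\ell$ divides $m$. By \eqref{E5.2.1},
$(t^{m/\ell}-1)^2\neq0$ in some factor $R'$. By Lemma \ref{lem5.4}, its
residue characteristic $\ell'$ differs from $\ell$. So $t^{m/\ell}$ has
order $\ell$ in the residue field of $R'$. If $R'$ were not a field, then
$\ell$ would divide $\ell'+1$, with $\ell'<\ell$ and both primes odd.
This is impossible, so $R'$ is a field. Since $t^{m/\ell}\neq1$ in $R'$,
the full power of $\ell$ in $m$ divides $m_{R'}$. Now \eqref{E5.4.2}
holds with $d=\ell^b$ by Lemma \ref{lem5.4}(2), a contradiction.

\medskip
\noindent{\bf Step 2:} There is only one factor. If $R\neq R'$ and
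$d=\gcd(m_R,m_{R'})>1$, then $d\geq3$ and \eqref{E5.4.2} holds. So the
$m_R$ are pairwise coprime. By \eqref{E5.2.1}, $t$ has order $m$ in $K$,
so their product is $m$. For any factor $R$, the element $g^{m/m_R}$ has
order $m_R$, while $u^{m/m_R}=u_R^{m/m_R}\otimes1$ has only $m_R-1$
eigenvalues. Minimality gives $m=m_R$, and hence $K=R$.

\medskip
\noindent{\bf Step 3:} We now have $K=\FF_{4^a}$ and $m=2^a+1$. There is
$c\in K$ with $\omega(1,v)=(-1)^{\Tr(cv)}$. From
$\omega(1,\bar v)=\omega(1,v)^{-1}$ we get $\bar c=c$. Let $a'$ be the
largest power of $2$ dividing $a$. Then $m'=2^{a'}+1$ divides $m$, and
$\theta=t^{m/m'}$ lies in $K'=\FF_{4^{a'}}$. The involution is nontrivial
on $K'$, since it inverts $\theta$, and it fixes $c'=\Tr_{K/K'}(c)$. So
$c'\in\FF_{2^{a'}}$. The cycle of $g^{m/m'}$ through $y_0$ has parameters
$$\omega(1,\theta^j)=(-1)^{\Tr_{K'/\FF_2}(c'\theta^j)}.$$
If $c'\neq0$, this cycle has type (IV). If $c'=0$, its variables commute,
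and a power of $g^{m/m'}$ of prime order has a cycle of type (III) with
$\zeta=1$. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm0.3}}
\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Proposition \ref{pro3.2} gives $(1)\Rightarrow(2)$, and Lemma
\ref{lem3.1}(3) gives $(2)\Rightarrow(3)$. Assume (3). By Proposition
\ref{pro5.1}, no critical pair has a cyclic group. By Corollary
\ref{cor2.2}, $\p(A,\langle g\rangle)=n$ for every $1\neq g\in G$. Then
Proposition \ref{pro3.2}, applied to each $\langle g\rangle$, gives (2).

Now assume (2) and (3). In case (a), Lemma \ref{lem4.1}(1,3) shows that
the group of a critical pair is generated by elements of odd order. It is
therefore cyclic, which we have just excluded. In cases (b) and (c) there
is no critical pair by Proposition \ref{pro4.2}. So (1) follows from
Corollary \ref{cor2.2}.

The assertions about isolated singularities follow from
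\cite[Lemma 2.12 and Theorem 2.13]{MU} and Lemma \ref{lem3.3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.5}]
The cycles of an element of order $d$ are the translates of
$\{0,n/d,2n/d,\ldots\}$, and they have $\lambda=1$. For odd $d$ they are
balanced. For even $d$ they are balanced if and only if $q_{0,n/2}=1$,
and in that case \eqref{F} fails for $d=2$. Since $q_{0,n/2}=\pm1$, the
two conditions together are equivalent to \eqref{F}. Apply Theorem
\ref{thm0.3}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor0.6}]
By Lemma \ref{lem1.1}, Theorem \ref{thm0.3}(b) applies. By Remark
\ref{rem0.4}(3) and Lemma \ref{lem3.1}(2), condition \eqref{F} says that
no $g\neq1$ has a balanced cycle of length $1$, $2$, $3$ or $5$. Length
$1$ is excluded exactly by (1). Assume (1). Then $g$ has a balanced cycle
of length $p\in\{3,5\}$ through $i$ if and only if $g\notin G_i$ and $g$
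has order $p$. It has a balanced $2$-cycle through $i$ if and only if
$g\notin G_i$ and $g^2(x_i)=-x_i$. The last equation says that $g^2$ is
an involution in $G_i$. This proves the first assertion.

By (1) each $G_i$ is cyclic, so (2) gives the restriction on subgroups.
Conversely, under that restriction the elements of order $3$ or $5$
generate a cyclic group $C$ of order dividing $15$. Let $\chi$ be a
faithful character of $C$. The monomial action on two copies of
$\Ind_C^G\chi$ satisfies (1)--(3).
\end{proof}

\begin{example}
Let $n=p\equiv1\pmod4$ be prime, and for $i\neq j$ let $q_{ij}$ be the
Legendre symbol $\big(\frac{j-i}{p}\big)$. Then $A^{C_p}$ is a graded
isolated singularity if and only if $p\neq5,17$.

To see this, note that the homological determinant is trivial by
\eqref{E3.2.1}, and that only type (IV) can occur. We have
$\PIdeg A=2^{\rho/2}$, where $\rho$ is the rank over $\FF_2$ of the
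circulant matrix supported on the nonresidues. Let
$\theta\in\overline{\FF}_2$ have order $p$. The eigenvalues of this
matrix are the sums of $\theta^{jk}$ over the nonresidues $j$. The values
for a residue $k$ and a nonresidue $k$ add up to $1$, so
$\rho\geq(p-1)/2$. This excludes all Fermat primes greater than $17$. For
$p=5$ we have $\PIdeg A\leq4$. For $p=17$ the residues are the powers of
$2$. So $\Tr(\theta^j)$ is constant on residues and on nonresidues, and
the two values add up to $1$. For a suitable $\theta$ this is type (IV)
with $c=1$.
\end{example}

\section{Proof of Theorem \ref{thm0.7}}
\label{sec7}

Let $\zeta$ and $\xi$ be roots of unity of orders $9$ and $3$. For
$i\in\ZZ_3$, let $[i]$ be its representative in $\{-1,0,1\}$. Let $A$
have generators $x_{ij}$, for $i,j\in\ZZ_3$, and relations
$$x_{ij}x_{kl}=\zeta^{[k-i]}(-\xi)^{[l-j]}\,x_{kl}x_{ij}.$$
The group $G=\langle s\rangle\times\langle z\rangle\cong C_3\times C_3$
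acts by $s(x_{ij})=x_{i+1,j}$ and $z(x_{ij})=x_{i,j+1}$. Let $T$ be the
quantum torus on all nine variables.

\begin{lemma}
\label{lem7.1}
The group $G$ is ramified on $T$.
\end{lemma}

\begin{proof}
We construct a module without invariants as a Segre product.

Let $R=\ZZ[t]/(9,t^2+t+1)$, with the nondegenerate form
$\omega(a+bt,c+dt)=\zeta^{ad-bc}$. Multiplication by $t$ preserves
$\omega$. The algebra with basis $b_v$, $v\in R$, and products
$b_vb_w=\omega(v,w)^5b_{v+w}$ has commutator form $\omega$. So it is
$\End(M)$ with $\dim M=9$. Let $s$ act on $M$ by an operator of order
three with $sb_vs^{-1}=b_{tv}$. Put $\fn=(1-t)R$ and
$J=\fn^\perp=3\fn$. As in \eqref{E5.3.2},
$$M=\bigoplus_{d\in R/\fn=\ZZ_3}M_d,$$
where $M_0$ is the fixed space of the $b_j$ with $j\in J$. Each $M_d$ is
$s$-stable of dimension three. The invertible operators $a_i=b_{t^i}$
satisfy
$$a_iM_d=M_{d+1},\qquad a_ia_{i+1}=\zeta a_{i+1}a_i,\qquad
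sa_is^{-1}=a_{i+1}.$$
The nine operators $b_v|_{M_0}$, for $v\in\fn/J$, span $\End(M_0)$, so
they form a basis. Conjugation by $s$ permutes this basis and fixes
$b_0$. Hence $s$ has nonzero trace on $M_0$, and some cube root of unity
is not an eigenvalue there. After multiplying $s$ by a cube root of
unity, we may assume $M_0^{s}=0$.

Next let $\sigma_0,\sigma_1,\sigma_2$ be the Pauli matrices. They
anticommute, and an automorphism of $M_2(\Bbbk)$ of order three permutes
them cyclically. This automorphism is conjugation by a matrix $\tau$ with
eigenvalues $\xi$ and $\xi^{-1}$. Let $N=\bigoplus_{d\in\ZZ_3}N_d$ with
$N_d=\Bbbk^2\otimes n_d$, and define
$$c_j(w\otimes n_d)=\xi^{j(2d+1)}\sigma_jw\otimes n_{d+1},\qquad
z(w\otimes n_d)=\xi^{d^2-1}\tau w\otimes n_d.$$
A direct calculation gives
$$c_jc_{j+1}=-\xi c_{j+1}c_j,\qquad zc_jz^{-1}=c_{j+1},\qquad z^3=1.$$
For $d=\pm1$, the element $z$ acts on $N_d$ as $\tau$, so $N_d^z=0$.

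Letting $x_{ij}$ act as $a_i\otimes c_j$ makes
$\bigoplus_dM_d\otimes N_d$ a nonzero $T\# G$-module. Its space of
invariants is $\bigoplus_dM_d^s\otimes N_d^z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.7}]
Each cycle of $s^iz^j\neq1$ is balanced of length three, and its
parameter $q_1=\zeta^{[i]}(-\xi)^{[j]}$ has order $6$, $9$ or $18$. So
\eqref{F} holds, and the homological determinant is trivial by
\eqref{E3.2.1}. By Theorem \ref{thm0.3}(a), every subgroup of order three
has pertinency $9$. By Theorem \ref{thm2.1} and Lemma \ref{lem7.1}, the
only ramified pair with $S\neq\emptyset$ consists of $G$ and its single
orbit. Hence $\p(A,G)=8$, and Lemma \ref{lem3.3} gives the remaining
assertions.
\end{proof}

\section{Some questions and comments}

Composite Fermat numbers cannot be omitted from type (IV). Let $C_m$ act
on a single cycle of this type, with $m=2^a+1$. Modulo any divisor $d>1$
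of $m$, the number $2$ has order $2a$, so $\theta^{m/d}$ generates
$\FF_{4^a}$. Thus every cycle of every nonidentity element has PI degree
$m-1$. By Corollary \ref{cor0.5}, $C_m$ does not have maximal pertinency,
whereas all its nontrivial proper subgroups do by Theorem \ref{thm0.3}.
Taking $m=2^{32}+1=641\cdot6700417$ shows that subgroups of prime order
do not detect maximal pertinency, even in a cyclic group.

Theorem \ref{thm2.1} applies to every monomial group, but we have not
listed the critical pairs outside cases (a)--(c).

\begin{question}
Does \eqref{F} imply $\p(A,G)=n$ whenever $G$ has no subgroup isomorphic
to $C_3\times C_3$?
\end{question}

Our results on pertinency make no assumption on the homological
determinant. That assumption enters only when we pass from isolatedness
back to maximal pertinency.

\begin{question}
Let $G$ be cyclic with $2\leq\p(A,G)<n$ and with nontrivial homological
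determinant. Can $A^G$ be a graded isolated singularity?
\end{question}

\end{document}
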